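# Anti-de Sitter charges and arbitrary Cauchy hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the conserved charges of vacuum spacetimes with negative cosmological constant through the initial data on an arbitrary spacelike Cauchy hypersurface, in every dimension $d\ge4$ and for any conformal boundary. For even $d$ the result is a closed formula in Neumann data for the constraints, with no reference metric or counterterms. For a smooth solution of the constraints, the limits behind this formula are well defined precisely when the solution extends to a formal vacuum spacetime with smooth conformal boundary.

## 1. Introduction

We study the vacuum Einstein equations

$$Ric^{g^o}=-n\,g^o\tag{1}$$

on a time-oriented spacetime of dimension $d=n+1\ge4$ with timelike conformal boundary $\mathscr I$. Each metric $\bar g$ in the conformal class of $\mathscr I$ singles out a defining function $s$ and a collar on which

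$$g^o=s^{-2}(ds^2+\gamma_s),\qquad\gamma_0=\bar g .\tag{2}$$

Suppose for now that $n$ is odd and that the compactification is smooth. Then [10]

$$\gamma_s=\bar g+s^2\gamma_{(2)}+\dots+s^{n-1}\gamma_{(n-1)}+s^n\gamma_{(n)}+O(s^{n+1}),\tag{3}$$

with only even powers before $s^n$. The tensor $T:=\frac n2\gamma_{(n)}$ is trace-free, divergence-free and conformally covariant. In units $8\pi G=1$ it is the holographic stress tensor [3, 18].

Let $S\subset\mathscr I$ be a smooth closed spacelike cut with future unit normal $\bar m$. Every conformal Killing field $\xi$ of $\mathscr I$ has a conserved charge

$$Q_\xi:=\int_S T(\bar m,\xi).\tag{4}$$

When $d=4$, $-T$ is the fourth fundamental form of $\mathscr I$ and $Q_\xi$ is the Ashtekar–Das charge [2].

Gover, Kopiński and Waldron [12] recently wrote $Q_\xi$ in terms of Neumann data $(h_4^{\rm ren},p_2^{\rm ren})$ for the constraint equations on a hypersurface $M$ with boundary $S$. Their theorem assumes that $d=4$, that $M$ is maximal, and that the data come from a given spacetime. We remove the first two assumptions, and for smooth data we replace the third by a necessary and sufficient condition on the data.

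There are two difficulties. For $n\ge5$, the electric part of the Weyl tensor contains local terms that dominate $T$, beginning with the Bach tensor of $\bar g$. Moreover, the known invariants that isolate $T$ [4] are computed in a compactified spacetime metric, which the initial data do not directly provide. We deal with both by differentiating along geodesics of the physical metric.

Let $W$ be the Weyl tensor of $g^o$. For a unit spacelike vector $v$, define the *tidal tensor* and its derivatives by

$$(E_v)_{ab}:=W_{acbd}v^cv^d,\qquad (D^jE_v)_{ab}:=v^{e_1}\cdots v^{e_j}v^cv^d\,\nabla_{e_1}\cdots\nabla_{e_j}W_{acbd}.$$

Put

$$\mathcal F_v:=\frac1{(n-2)!!}\,(D-4)(D-6)\cdots(D-n+1)\,E_v .\tag{5}$$

Thus $\mathcal F_v=E_v$ for $n=3$, and $\mathcal F_v=\frac13(D-4)E_v$ for $n=5$. The tensor $\mathcal F_v$ depends on $v$ pointwise. Along a spacelike hypersurface it is a universal polynomial in $v$, the extrinsic curvature $K$, the curvature of the induced metric $g$, and their covariant derivatives (Section 1.1). It is therefore defined for any initial data set $(M,g,K)$.

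Let $m$ be the future unit normal of $M$, let $r$ be any defining function for $S$ in $M$, and let $\nu$ be the inward $g$-unit normal to its level sets. Set

$$H:=\tfrac1n\operatorname{tr}K,\qquad\lambda:=\sqrt{1+H^2},\qquad v_0:=\lambda\nu+Hm,\qquad w:=\lambda m+H\nu .$$

We call a unit vector field $v$ along $M$ *admissible* if $v=v_0+O(r)$. Vector fields $Y,Y'$ on $S$ are extended tangentially to the level sets of $r$.

**Theorem 1.** *Let $n\ge3$ be odd. Let $M$ be any hypersurface with boundary $S$ that is smooth in its interior, and spacelike and of class $C^2$ up to $S$. Let $r$ be of class $C^2$. For every admissible $v$, the limits*

$$h^{\rm ren}_{n+1}:=\lim_{r\to0}r^{-n}\mathcal F_v(w,w),\qquad p^{\rm ren}_{n-1}(Y):=\lim_{r\to0}r^{1-n}\mathcal F_v(w,Y),\qquad\lim_{r\to0}r^{2-n}\mathcal F_v(Y,Y')\tag{6}$$

*exist. In the scale $r^2g|_{TS}$ they equal $-T(\bar m,\bar m)$, $-T(\bar m,Y)$ and $-T(Y,Y')$. In particular, if $\xi=N\bar m+Y$ along $S$, then*

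$$Q_\xi=-\int_S\big(N\,h^{\rm ren}_{n+1}+p^{\rm ren}_{n-1}(Y)\big).\tag{7}$$

There is no condition on the mean curvature of $M$, on the angle at which it meets $\mathscr I$, or on the geometry of $\mathscr I$ and $S$. Section 3 shows that $(h^{\rm ren}_{n+1},p^{\rm ren}_{n-1})$ are Neumann data for the Hamiltonian and momentum constraints. On maximal hypersurfaces they simplify.

**Theorem 2.** *In Theorem 1, suppose that $M$ is smooth up to $S$ modulo terms $O_*(s^{n+\delta})$ (see Section 1.1), and that $H=O(r^n)$. Let $\tilde D$ be defined like $D$, using $g$ and $\nu$. Then*

$$\begin{aligned}h^{\rm ren}_{n+1}&=\lim_{r\to0}\frac{r^{-n}}{(n-2)!!}\,(\tilde D-4)(\tilde D-6)\cdots(\tilde D-n+1)\big(Ric^g(\nu,\nu)+n-1\big),\\ p^{\rm ren}_{n-1}(Y)&=\lim_{r\to0}\frac{r^{1-n}}{(n-2)!!}\,\big[(\tilde D-2)(\tilde D-4)\cdots(\tilde D-n+1)K\big](\nu,Y).\end{aligned}\tag{8}$$

*The hypothesis $H=O(r^n)$ cannot be weakened to $H=O(r^{n-1})$.*

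The regularity assumption allows the $s^{n+1}\log s$ terms that occur for maximal hypersurfaces [16]. The case $n=3$, $H=0$ gives the charge formula of [12].

Our third result assumes no spacetime. Call data $(g,K)$ on a collar $[0,\epsilon)\times S$ *smooth* if $r^2g$ extends to $S$ as a smooth metric, and $H$ and $r(K-Hg)$ extend smoothly.

**Theorem 3.** *Let $n\ge3$ be odd and let $(g,K)$ be a smooth solution of the vacuum constraints. The following are equivalent.*

*(i) The last limit in (6) exists and is the same for all admissible $v$.*

*(ii) There is a metric (2), with $\gamma_s$ smooth, that solves (1) to infinite order at $\mathscr I$, and a smooth spacelike hypersurface whose data agree with $(g,K)$ to infinite order at $S$.*

*It suffices to test (i) on $v_0$ and on $v_1:=(\cosh r)\,v_0+(\sinh r)\,w$.*

Condition (i) involves only finitely many Taylor coefficients of the data. When it holds, all of the infinitely many corner conditions at $S$ can be met by choosing $\bar g$ and $T$. The spacetime in (ii) is formal, and we make no claim about the initial-boundary value problem itself.

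For odd $d$, the conformal anomaly makes the charges depend on $\bar g$. Theorem 4, in Section 6, computes them from the data on an arbitrary hypersurface together with the 2-jet of the choice of scale along $S$.

Hamiltonian charges [6, 7, 25] are defined relative to a background. They agree with differences of holographic charges [8, 20, 23], and for hyperbolic asymptotics the mass can be computed from the Ricci tensor [19]. For singular Yamabe metrics, Neumann data are captured by the boundary curvature scalars of [13]. The local coefficients of $E_v$ that (5) removes are essentially Graham's extended obstruction tensors [14].

Corner conditions are discussed in [5, 9, 11, 21]. In particular, Horowitz and Wang [21] explain that the data fix all time derivatives of the boundary metric. For $d=4$, Souêtre [24] characterized the data whose conformally rescaled fields are smooth up to the boundary. The hyperboloidal analog of such conditions is studied in [1].

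### 1.1. Conventions

**Tensors.** We use $[\nabla_a,\nabla_b]v^c=R_{ab}{}^c{}_dv^d$. For a symmetric tensor $A$ put $(A\wedge A)_{abcd}:=A_{ac}A_{bd}-A_{ad}A_{bc}$, and extend $\wedge$ by polarization. For any metric $g^o$ we write $W:=R+g^o\wedge g^o$, which is the Weyl tensor when (1) holds. Indices $i,j,l,p$ refer to $\mathscr I$ and indices $A,B$ to $S$.

**Hypersurfaces.** We set $K=\nabla m|_{TM}$. The constraints are

$$Sc^g-|K|^2+(\operatorname{tr}K)^2=-n(n-1),\qquad\operatorname{div}K=d\operatorname{tr}K .$$

In Gaussian coordinates off $M$, Equation (1) gives

$$\dot g=2K,\qquad\dot K=2K^2-(\operatorname{tr}K)K-Ric^g-ng .$$

These rules eliminate all time derivatives from $\nabla^jW|_M$. The result is a universal polynomial in the data, valued in tensors over $TM\oplus\mathbb Rm$. For abstract data we take this polynomial as the definition of $\nabla^jW$.

**Asymptotics.** Orders of vanishing refer to components in frames of bounded physical length, such as $(s\partial_s,s\partial_i)$. We fix $0<\delta<1$. The symbol $O_*(s^\alpha)$ denotes a bound $O(s^\alpha)$ that persists under repeated application of $s\partial_s$ and of derivatives in the other variables. A function is *even* if it is smooth in $s^2$ and the other variables, and *odd* if it is $s$ times an even function.

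## 2. Tidal tensors

This section uses no field equations. Let $g^o$ have the form (2), in any dimension and signature, with

$$\gamma_s=\text{even}+s^n\gamma_{(n)}+O_*(s^{n+\delta}),\qquad n\ge3\text{ odd}.$$

Put $e_0=s\partial_s$, $e_i=s\partial_i$ and $k=\frac12s\gamma_s^{-1}\partial_s\gamma_s=O(s^2)$. If $\Gamma$ denotes the Christoffel symbols of $\gamma_s$, then

$$\nabla_{e_0}e_0=0,\quad\nabla_{e_0}e_i=k_i{}^je_j,\quad\nabla_{e_i}e_0=k_i{}^je_j-e_i,\quad\nabla_{e_i}e_j=s\Gamma_{ij}^le_l+(\gamma-k)_{ij}e_0 .$$

The Riccati, Codazzi and Gauss equations of the level sets of $s$ read

$$\begin{aligned}W^i{}_{0j0}&=-\big((s\partial_s-2)k+k^2\big)^i{}_j,\\ W_{ijl0}&=s\big(\nabla^\gamma_ik_{jl}-\nabla^\gamma_jk_{il}\big),\\ W_{ijlp}&=\big(s^2R^\gamma+2\gamma\wedge k-k\wedge k\big)_{ijlp}.\end{aligned}\tag{9}$$

Write a unit vector near $e_0$ as

$$v=\zeta e_0+s\eta^ie_i,\qquad\zeta=\big(1-s^2\gamma^{ij}\eta_i\eta_j\big)^{1/2}.$$

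Then $v=e_0+O(s)$ exactly when $\eta$ is bounded. The coordinates $(s,x,\eta)$ are those used in [15] to extend the geodesic flow to the boundary. By Hamilton's equations, this flow is generated by

$$\zeta s\partial_s+s^2\eta^i\frac\partial{\partial x^i}-\tfrac12s^2(\partial_l\gamma^{ij})\eta_i\eta_j\frac\partial{\partial\eta_l}.\tag{10}$$

Let $U$ be a covariant tensor depending on $v$ and orthogonal to $v$ in each slot. Let $DU$ be its covariant derivative along the geodesic with velocity $v$; for $U=E_v$ this agrees with our earlier definition. The tensor $DU$ is again orthogonal to $v$. Orthogonality expresses each $e_0$-component through tangential ones, by $U(e_0,\dots)=-\zeta^{-1}s\eta^iU(e_i,\dots)$. Also

$$\nabla_ve_i=\big(\zeta k_i{}^j+s^2\eta^l\Gamma^j_{li}\big)e_j+s\eta^l(\gamma-k)_{li}\,e_0 .$$

Combining these facts with (10), we find that on tangential components

$$D=s\partial_s+s^2\mathcal R .\tag{11}$$

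Here $\mathcal R$ is a first order matrix operator in $s\partial_s,\partial_x,\partial_\eta$ whose coefficients are even modulo $O_*(s^{n-2})$.

**Lemma 1.** *Suppose that the tangential components of $U$ are $U^{\rm ev}+s^nU_n(x)+O_*(s^{n+\delta})$, where $U^{\rm ev}$ is even and $O(s^{2l})$, with $2\le2l\le n+1$. Then, uniformly for bounded $\eta$,*

$$(D-2l)(D-2l-2)\cdots(D-n+1)\,U=(n-2l)!!\;s^nU_n+O(s^{n+\delta}),$$

*where $(-1)!!=1$.*

*Proof.* The operator $s\partial_s-2l$ annihilates the leading term of $U^{\rm ev}$ and multiplies $s^nU_n$ by $n-2l$. Modulo $O_*(s^{n+\delta})$, the operator $s^2\mathcal R$ sends $U$ to an even term of order $s^{2l+2}$. Hence $(D-2l)U$ satisfies the hypothesis with $l+1$ and $(n-2l)U_n$ in place of $l$ and $U_n$. After the last factor the even part is $O(s^{n+1})$. ∎

The tidal tensor has components

$$(E_v)_{ij}=\zeta^2W_{i0j0}+\zeta s\eta^l(W_{ilj0}+W_{i0jl})+s^2\eta^l\eta^pW_{iljp}.$$

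By (9), each of the three terms has even part $O(s^4)$. The only non-even term of order at most $n$ is $-\frac12n(n-2)s^n\gamma_{(n)}$, and it comes from $W_{i0j0}$. Lemma 1 with $l=2$ therefore gives

$$(\mathcal F_v)_{ij}=-\tfrac n2s^n\gamma_{(n)ij}+O(s^{n+\delta}),\qquad\mathcal F_v(e_0,\cdot)=O(s^{n+1}),\tag{12}$$

whenever $v=e_0+O(s)$.

## 3. Constraint equations on arbitrary Cauchy hypersurfaces

Let $(\nu,e_A)$ be an orthonormal frame on $M$. The Gauss equation gives

$$W(\cdot,m,\cdot,m)=\mathcal G:=Ric^g+(\operatorname{tr}K)K-K^2+(n-1)g .$$

The pair $(w,v_0)$ is a boost of $(m,\nu)$. Using also the Codazzi equation, we obtain

$$E_{v_0}(w,w)=\mathcal G_{\nu\nu},\qquad E_{v_0}(w,e_A)=\lambda(\nabla_\nu K_{\nu A}-\nabla_AK_{\nu\nu})-H\mathcal G_{\nu A}.\tag{13}$$

For $d=4$ these are the quantities whose limits appear in (7).

Now let $n$ be odd and let the data be smooth. At $S$ the Hamiltonian constraint says that $|dr|_{r^2g}=\lambda$. Suppose that two solutions agree below order $k\ge1$, so that

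$$g'-g=r^ka+O(r^{k+1}),\qquad K'-K=r^k(Ha+b)+O(r^{k+1}),$$

where the frame components of $a$ and $b$ are functions on $S$. We call $(a,b)$ the *discrepancy*.

**The model.** Fix $x_0\in S$ and rescale by $(r,x)\mapsto(\varepsilon r,x_0+\varepsilon x)$. The rescaled data are smooth in $\varepsilon$ down to $\varepsilon=0$. There they become hyperbolic space of curvature $-\lambda^2$, with $K=Hg$ and $H=H(x_0)$. This is the hypersurface

$$t=\beta s,\qquad\beta=-H/\lambda,\qquad r=s,$$

in the Poincaré metric $s^{-2}(ds^2-dt^2+dx^2)$.

The discrepancy enters at order $\varepsilon^k$, with its coefficients frozen at $x_0$. Hence *the order $k$ change in any natural expression is given by its linearization at the model.* The same argument applies to changes of a spacetime metric or of an embedding, if $s$ and $t$ are rescaled too.

In the model, $\nu(r)=\lambda r$ and $\nabla_{e_A}\nu=-\lambda e_A$. Writing $\operatorname{tr}_S$ for the trace over the $e_A$, we get

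$$(\operatorname{div}-d\operatorname{tr})(r^kb)=-\lambda r^k\Big(\big[(n-1)b_{\nu\nu}+(k-1)\operatorname{tr}_Sb\big]\nu^\flat+(n-k)b_{\nu A}e^A\Big).$$

The linearized momentum constraint says that this vanishes. The linearized Hamiltonian constraint is

$$\operatorname{div}(\operatorname{div}-d\operatorname{tr})(r^ka)+(n-1)r^k\big(\lambda^2\operatorname{tr}a+2H\operatorname{tr}b\big)=0 .$$

Together they become

$$(n-1)b_{\nu\nu}+(k-1)\operatorname{tr}_Sb=0,\qquad(n-k)\,b_{\nu A}=0,\qquad(n-k)\,\mu=0,\tag{14}$$

where

$$\mu:=\tfrac12\lambda^2\big[(n-1)a_{\nu\nu}+k\operatorname{tr}_Sa\big]+H\operatorname{tr}_Sb .$$

So the constraints leave $\mu$ and $b_{\nu A}$ undetermined exactly at order $n$. These are their Neumann data. We now exhibit all solutions of (14).

**Displacements.** Move the hypersurface by $r^k(c\,m+y\,\nu+y^Ae_A)$. A normal displacement $fm$ changes $g$ by $2fHg$, and changes $K-Hg$ (with $H$ held fixed) by $\nabla^2f-\lambda^2fg$. Therefore

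$$\begin{aligned}a_{\nu\nu}&=2cH+2k\lambda y,&a_{\nu A}&=(k+1)\lambda y_A,&a_{AB}&=2(cH-\lambda y)\delta_{AB},\\ b_{\nu\nu}&=(k^2-1)\lambda^2c,&b_{\nu A}&=0,&b_{AB}&=-(k+1)\lambda^2c\,\delta_{AB}.\end{aligned}$$

Displacements leave $\mu$ and $b_{\nu A}$ unchanged. A unique displacement makes a discrepancy *reduced*, meaning that $a_{\nu\nu}=a_{\nu A}=\operatorname{tr}_Sb=0$. By (14), a reduced discrepancy with $k\ne n$ is just a pair of trace-free tensors $(a_{AB},b_{AB})$.

**Shear modes.** Perturb the flat metric $\gamma_s=-dt^2+dx^2$ by a trace-free tensor $\Phi_{AB}(s,t)$. The linearization of (1) is then

$$\partial_s^2\Phi-\frac{n-1}s\,\partial_s\Phi=\partial_t^2\Phi ,\tag{15}$$

and the discrepancy is $r^k(a,b)=(\Phi,\frac12m(\Phi))$. For functions homogeneous of degree $k$ on $|t|<s$, Equation (15) is a second order ordinary differential equation in $t/s$ without singular points. Thus every pair of trace-free tensors arises from exactly one such shear mode.

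**Stress modes.** Let $k=n$ and perturb $\gamma_s$ by $s^n\tau$, with $\tau_{ij}$ constant and trace-free. This solves the linearization of (1). By (9) and (12),

$$\delta E_{e_0}=-\tfrac12n(n-2)s^n\tau,\qquad\delta\mathcal F_{e_0}=-\tfrac n2s^n\tau .$$

Since $W=0$ in the model, displacements do not affect $\delta E$ or $\delta\mathcal F$. We may therefore compute $\delta E$ from the reduced discrepancy, for which

$$\delta\mathcal G_{\nu\nu}=-(n-2)\mu\,r^n,\qquad\delta\mathcal G_{\nu A}=(n-2)Hb_{\nu A}r^n,\qquad\delta(\nabla_\nu K_{\nu A}-\nabla_AK_{\nu\nu})=(n-2)\lambda b_{\nu A}r^n .$$

In the model $v_0=e_0$ and $w=s\partial_t$. Comparing with (13), and using $\lambda^2-H^2=1$, gives

$$\mu=\tfrac n2\tau_{tt},\qquad b_{\nu A}=-\tfrac n2\tau_{tA}.\tag{16}$$

Hence displacements, shear modes and stress modes span all solutions of (14).

Shear modes change only the $AB$-components of $\mathcal F_{e_0}$, because the planes $x=\text{const}$ remain totally geodesic and keep their metric. We have thus proved the following.

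**Proposition 1.** *Suppose that two smooth solutions of the constraints agree below order $n$ and that the limits (6) exist for both. Then their values of $h^{\rm ren}_{n+1}$ differ by $-\mu$, and their values of $p^{\rm ren}_{n-1}(e_A/r)$ differ by $b_{\nu A}$.*

## 4. Cauchy hypersurface charge formulæ

*Proof of Theorem 1.* The ratio $r/s$ is positive and $C^1$ on $M$. Replacing $r$ by $s|_M$ therefore changes $\nu$ by $O(r)$. This preserves admissibility and rescales the limits (6) by their conformal weights. So we may take $r=s|_M$.

Let $\hat m=m/s$ and $\widehat{\mathrm{II}}$ be the unit normal and second fundamental form of $M$ for the metric $s^2g^o$. The form $\widehat{\mathrm{II}}$ is bounded, and

$$sK=\widehat{\mathrm{II}}-s^{-1}\hat m(s)\,s^2g .\tag{17}$$

Taking the trace gives $H=-\hat m(s)+O(s)$.

Now $e_0$ is the gradient of $\log s$. Thus $g^o(e_0,m)=\hat m(s)$, and the projection of $e_0$ to $TM$ is a positive multiple of $\nu$. Since $e_0$ has unit length,

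$$e_0=\lambda\nu+Hm+O(s)=v_0+O(s).$$

The frames $(m,\nu,e_A)$ and $(e_0,e_i)$ are boundedly related, because $M$ is spacelike up to $S$. Hence (12) applies to every admissible $v$.

Finally, $w$ is a future unit vector orthogonal to $v_0$ and to the level sets of $r$, so $w/s\to\bar m$. Equation (12) now gives the three limits, and (7) follows from (4). ∎

If (1) holds only to infinite order at $\mathscr I$ and $M$ is smooth up to $S$, then the versions of $\nabla^jW$ computed from the data and from the spacetime differ by $O(r^\infty)$. So Theorem 1 holds in that case too.

*Proof of Theorem 2.* Appendix A provides coordinates $(r,y)$ on $M$ in which

$$r^2g=dr^2+q_r+O_*(r^{n+\delta}),\qquad q_r=\text{even}+r^n\gamma_{(n)}|_{TS}.\tag{18}$$

In the frame $(r\partial_r,r\partial_A)$ it also gives

$$K_{0A}=r^2\cdot\text{even}-r^nT(\bar m,\partial_A)+O_*(r^{n+\delta}),\qquad K_{00},\,K_{AB}=\text{odd}+O_*(r^{n-1+\delta}).\tag{19}$$

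The remainder in (18) changes the expressions under the limits in (8) by $O(r^\delta)$, so we discard it. Section 2 then applies to $g$. The normal $\nu$ of any $C^2$ defining function has bounded $\eta$.

The trace of the tidal tensor of $g$ is $Ric^g(\nu,\nu)+n-1$. By (12), the first limit in (8) is therefore $-\frac n2\operatorname{tr}_S\gamma_{(n)}$. Since $T$ is trace-free, this equals $-T(\bar m,\bar m)$.

For the second limit, let $U:=K(\nu,\cdot)-K(\nu,\nu)\nu^\flat$. It is orthogonal to $\nu$, and

$$U_A=\zeta K_{0A}+r\eta^BK_{AB}-r\eta_AK(\nu,\nu).$$

By (19), it satisfies the hypothesis of Lemma 1 with $l=1$ and $U_n=-T(\bar m,\cdot)$. For $Y\perp\nu$ we have $(\tilde D^jU)(Y)=(\tilde D^jK)(\nu,Y)$. So the second limit is $-T(\bar m,Y)$, and Theorem 1 gives (8). Sharpness is shown by the example below. ∎

### 4.1. An example

Take anti-de Sitter spacetime, for which

$$\gamma_s=-(1+s^2/4)^2dt^2+(1-s^2/4)^2g_{S^{n-1}},\qquad T=0 .$$

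Near $\mathscr I$ let $M$ be the graph $t=s^n\omega$, where $\omega\ne0$ is a first spherical harmonic. The metric $g$ is hyperbolic up to $O(s^{2n-2})$. Equation (22) below gives

$$H=-s^{n-1}\omega+O(s^n),\qquad K_{0A}=n\,s^n\partial_A\omega+O(s^{n+1}).$$

The second limit in (8) is therefore $n\,d\omega$, although $p^{\rm ren}_{n-1}=0$. The field $Y=\operatorname{grad}\omega$ is the restriction to $S$ of a conformal Killing field of $\mathscr I$. Using (8) would assign it a nonzero charge, whereas Theorem 1 correctly gives zero.

## 5. Convergence and corner conditions

We now prove Theorem 3. That (ii) implies (i) follows from Theorem 1 and the remark after its proof. For the converse we assume (i) for $v_0$ and $v_1$, and match the data order by order.

**Trial spacetimes.** Let $\sigma_t$ be a family of metrics on $S$ and $\chi_t$ a family of symmetric tensors. Put

$$\bar g=-dt^2+\sigma_t,\qquad\gamma_{(n)}=\rho\,\big(dt^2+\tfrac1{n-1}\sigma_t\big)+2\jmath\,dt+\mathring\chi_t ,$$

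where $\mathring\chi_t$ is the $\sigma_t$-trace-free part of $\chi_t$. The tensor $\gamma_{(n)}$ is trace-free. It is divergence-free when the function $\rho$ and the one-form $\jmath$ satisfy

$$\partial_t\rho=\operatorname{div}\jmath+\cdots,\qquad\partial_t\jmath=\tfrac1{n-1}d\rho+\operatorname{div}\mathring\chi+\cdots,$$

where the dots are undifferentiated terms. This linear system is symmetric hyperbolic, so it has a unique smooth solution for any initial values of $(\rho,\jmath)$.

For odd $n$, any metric $\bar g$ and any trace-free, divergence-free $\gamma_{(n)}$ determine a smooth $\gamma_s$, unique to infinite order, for which (2) solves (1) to infinite order [10, Theorem 4.8]. A *trial solution* is such a metric together with a spacelike embedding $\iota$ of the collar that sends $(0,x)$ to $(s,t,x)=(0,0,x)$.

**Order zero.** Choose collar coordinates in which $r^2g=\lambda^{-2}dr^2+\sigma$ at $S$. Take $\sigma_t=\sigma$, $\gamma_{(n)}=0$ and $\iota(r,x)=(r,\beta(x)r,x)$, with $\beta=-H/\lambda|_S$. By (17), the induced data agree with $(g,K)$ below order one.

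**Available changes.** Equation (15) has a homogeneous polynomial solution $f_k=t^k+\cdots$ that is even in $s$. For $k\ge n$ it has a second one, $\tilde f_k=s^nt^{k-n}+\cdots$, that is odd in $s$. Both come from the recursion $(j+2)(j+2-n)c_{j+2}=\partial_t^2c_j$ for the coefficient $c_j(t)$ of $s^j$.

Let $k\ge1$ and let $\phi,\phi'$ be trace-free tensors on $S$. Change $\sigma_t$ by $t^k\phi$. If $k\ge n$, also change $\chi_t$ by $t^{k-n}\phi'$. If $k=n$, also change the initial values of $(\rho,\jmath)$.

Let $\Phi$ be the homogeneous part of lowest degree in $(s,t)$ of the resulting change in $\gamma_s$. By the rescaling argument of Section 3, it solves the linearization of (1) at the Poincaré metric. In particular,

$$s\partial_s^2\Phi-(n-1)\partial_s\Phi-(\operatorname{tr}\partial_s\Phi)\bar g=2s\,\delta Ric^\gamma(\Phi),\qquad\operatorname{tr}(s\partial_s^2\Phi-\partial_s\Phi)=0 .$$

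If a polynomial solution begins with $s^j\Phi_j$, where $j\ge1$, these equations give $(j-n)\Phi_j=(\operatorname{tr}\Phi_j)\bar g$ and $(j-2)\operatorname{tr}\Phi_j=0$. This forces $j=n$. A polynomial solution is therefore determined by its coefficients of $s^0$ and $s^n$.

It follows that the change in $\gamma_s$ vanishes to order $k$ at $S$, and that its part of degree $k$ is

- $\phi f_k$ if $k<n$;
- $\phi f_n$ plus an arbitrary stress mode if $k=n$;
- $\phi f_k+\phi'\tilde f_k$ if $k>n$.

We can also realize any displacement of order $k$, by changing $\iota$ at order $r^{k+1}$.

**Induction.** Suppose that a trial solution matches $(g,K)$ below order $k$. The discrepancy satisfies (14), and after a displacement it is reduced.

If $k\ge n$, the solutions $f_k$ and $\tilde f_k$ are independent, so all shear modes are available. So are the stress modes when $k=n$. By Section 3 the discrepancy can be removed.

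If $k<n$, the discrepancy is that of a shear mode, but only the modes $\phi f_k$ are available. Here we use (i). Put $v_\theta=(\cosh\theta)\nu+(\sinh\theta)m$, and let $\theta_0$ be defined by $\sinh\theta_0=H$. Compare the $AB$-components of $\mathcal F_{v_\theta}$ for the given and trial data, in their respective Gram–Schmidt frames. The difference has the form $r^k\Delta(r,x,\theta)$ with $\Delta$ smooth.

The angles $\theta_0$ and $\theta_0+r$ give admissible vectors for both sets of data. Condition (i), together with Theorem 1 for the trial solution, gives

$$r^k\Delta(r,x,\theta_0)=O(r^n),\qquad r^k\big[\Delta(r,x,\theta_0+r)-\Delta(r,x,\theta_0)\big]=o(r^n).$$

Since $k+1\le n$, both $\Delta$ and $\partial_\theta\Delta$ vanish at $r=0$, $\theta=\theta_0$. By Lemma 2 in Appendix B, the shear mode is then of the form $\phi f_k$. The tensor $\phi$ is smooth on $S$, because the Cauchy data of $f_k$ on a ray $t=\beta s$ never both vanish. So the discrepancy can again be removed.

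Step $k$ changes $\sigma_t$ only at order $t^k$, $\chi_t$ only at order $t^{k-n}$, and $\iota$ only at orders $r^{k+1}$ and higher. The initial values of $(\rho,\jmath)$ change only once. By Borel's lemma, one trial solution realizes the limiting Taylor series. It differs from each finite stage by changes of higher order, so it matches $(g,K)$ to all orders. This proves Theorem 3. ∎

## 6. Odd spacetime dimensions

Let $n\ge4$ be even. We assume the standard expansion

$$\gamma_s=\text{even}+s^n\log s\;\gamma_{\log}+O_*(s^{n+\delta}).$$

The coefficients below order $n$, together with $\gamma_{\log}$ and $\operatorname{tr}\gamma_{(n)}$, are natural tensors of $\bar g$. In particular $\gamma_{(2)}=-\bar P$, where $\bar P$ is the Schouten tensor [10]. Define

$$V:=\Big(\frac{\det\gamma_s}{\det\bar g}\Big)^{1/2},\qquad\Pi:=k-\operatorname{tr}k+n-1,\qquad T:=\text{coefficient of }s^n\text{ in }V\Pi .\tag{20}$$

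This is the finite part of the Brown–York tensor of the level sets of $s$. For odd $n$ the same definition returns $\frac n2\gamma_{(n)}$.

For a Killing field $\xi$ of $\bar g$, put $Q_\xi=\int_S\bar g(\bar m,T\xi)$. The Codazzi equation gives $\operatorname{div}_{\gamma_s}\Pi=0$, and $\xi$ preserves all natural tensors of $\bar g$. Hence

$$\operatorname{div}_{\bar g}(V\Pi\xi)=\tfrac12V\langle\Pi,\mathcal L_\xi\gamma_s\rangle=o(s^n),$$

so $Q_\xi$ is conserved. The counterterm charges of [3, 18, 23] differ from it by the finite part of the counterterms, which depends only on $\bar g$, $\xi$ and $S$.

We must supply the following information about the scale: the metric $\sigma=\bar g|_{TS}$, the mean curvature $\bar H$ of $S$ in $(\mathscr I,\bar g)$, and the restriction to $S$ of $\bar J=\operatorname{tr}\bar P$. A conformal rescaling of $\bar g$ changes these three quantities, so the initial data cannot determine them.

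**Theorem 4.** *Let $n\ge4$ be even. Let $M$ and $r$ be as in Theorem 1, but of class $C^3$, with $r^2g|_{TS}=\sigma$. Then $(g,K)$ and $(\sigma,\bar H,\bar J)$ determine $T|_S$, and hence every $Q_\xi$, as follows. Put*

$$v=(\cosh\theta)\nu+(\sinh\theta)m,\qquad\sinh\theta=\frac{\operatorname{tr}K-K_{\nu\nu}}{n-1}-r\lambda\bar H,\qquad\mathcal E_l=\prod_{j=2}^{l-1}\frac{D-2j}{2l-2j}\,E_v .$$

*In the frame $(w,e_A)$ there are expansions*

$$r^{-2l}\mathcal E_l=E_{2l}+o(1)\quad(2\le l<\tfrac n2),\qquad r^{-n}\mathcal E_{n/2}=E_n+\Big(\log r+\sum_{j=2}^{n/2-1}\frac1{n-2j}\Big)E_{\log}+o(1).$$

*The data also determine $\bar P|_S$. Let $A=1-\frac12s^2\bar P+\cdots$ be the formal solution, through order $s^n$, of*

$$s^2A''-sA'+\Big(\sum_{l=2}^{n/2}s^{2l}E_{2l}+s^n\log s\,E_{\log}\Big)A=0 .\tag{21}$$

*Then $T$ is given by (20) with $V=\det A$ and $k=A^{-1}sA'$.*

*Proof.* Along an integral curve of $e_0$, define $A$ by $sA'=Ak$ and $A(0)=1$. Then $\det A=V$, and the frame $(A^{-1})^j{}_i\,e_j$ is parallel. In this frame the tidal tensor of $e_0$ has an expansion $\sum s^{2l}E_{2l}+s^n\log s\,E_{\log}+O_*(s^{n+\delta})$, and the first line of (9) becomes (21). The indicial roots of (21) are $0$ and $2$. So it remains to recover $\bar P$ and the coefficients $E_{2l},E_{\log}$ from the data.

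Equation (11) still holds, with the coefficients of $\mathcal R$ now even modulo $O_*(s^{n-2-\delta})$. The proof of Lemma 1 shows that, up to $O(s^\delta)$, the components of $s^{-2l}\mathcal E_l$ are smooth functions of $(x,\eta)$. For $l=n/2$ there is in addition such a function times $\log s$. At $\eta=0$ we have $D=s\partial_s$ in the parallel frame, which gives the stated coefficients. It therefore suffices to show that $\eta=O(r)$ for our $v$.

Let $B$ be the second fundamental form of $S$ in $\mathscr I$. Since $\mathscr I$ is totally geodesic for $s^2g^o$, we have $\widehat{\mathrm{II}}|_{TS}=\lambda B$. Tracing (17) over the level sets of $r$ then gives $\sinh\theta=-\hat m(s)+O(r^2)$. Also $r/s$ is $C^2$ and equals one on $S$, so $\nu$ differs by $O(r^2)$ from the normal to the level sets of $s|_M$. Thus $v=e_0+O(r^2)$, that is, $\eta=O(r)$.

By (17), the trace-free part of $B$ is the limit of the trace-free tangential part of $rK/\lambda$. Its trace is $(n-1)\bar H$. By (9), the Weyl tensor of $\bar g$ satisfies $\bar W|_{TS}=\lim r^2W|_{TS}$. The Gauss and Codazzi equations of $S\subset\mathscr I$ read

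$$2\bar P|_{TS}\wedge\sigma=R^\sigma+B\wedge B-\bar W|_{TS},\qquad(n-2)\bar P(\bar m,\cdot)|_{TS}=\operatorname{div}B-d\operatorname{tr}B .$$

Since $\dim S\ge3$, the first of these determines $\bar P|_{TS}$. Finally, $\bar P(\bar m,\bar m)=\operatorname{tr}_S\bar P-\bar J$. ∎

For $d=5$ the theorem gives

$$T=-\tfrac12E_4+\tfrac14E_{\log}-\tfrac12\bar P^2+\tfrac12\bar J\bar P-\tfrac18\big(\bar J^2-|\bar P|^2\big).$$

For anti-de Sitter spacetime with boundary $\mathbb R\times S^3$ this yields $T(\partial_t,\partial_t)=\frac38$. Restoring the factor $1/8\pi G$ gives the Casimir energy $3\pi/32G$ of [3].

## Appendix A. Proof of Equations (18) and (19)

Write $\bar g=-dt^2+\sigma_t$ near $S=\{t=0\}$. The hypersurface $M$ is a graph $t=u(s,x)$, where $u$ is smooth modulo $O_*(s^{n+\delta})$. Put $F=t-u$ and $\varpi=(-|dF|^2)^{1/2}$. Norms and Christoffel symbols $\hat\Gamma$ refer to $ds^2+\gamma_s$. If $X_a$ are the coordinate vectors of $M$ in the chart $(s,x)$, then (17) becomes

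$$\varpi\,sK_{ab}=\partial_a\partial_bu+dF\big(\hat\Gamma(X_a,X_b)\big)-s^{-1}(\partial_su)\,(s^2g)_{ab}.\tag{22}$$

Since $H|_S=0$, we have $u=O(s^2)$.

If $\gamma_s$ and $u$ were even, then $s^2g$ and $sK$ would be invariant under $s\mapsto-s$, and $H$ would be odd. The non-even part of $\gamma_s$ changes $H$ by $O(s^n)$, and the non-smooth part of $u$ changes it by $O(s^{n-1+\delta})$. A lowest odd term $c(x)s^j$ in $u$, with $3\le j\le n$, would contribute to $H$ the even term

$$\tfrac jn(j-1-n)\,c\,s^{j-1}.$$

So $H=O(s^n)$ forces $u=u^{\rm ev}+\varrho$, with $u^{\rm ev}$ even and $\varrho=O_*(s^{n+\delta})$.

Let $(g^{\rm ev},K^{\rm ev})$ be the data defined by $u^{\rm ev}$ and the even part of $\gamma_s$. Because $du=O(s)$,

$$s^2g=s^2g^{\rm ev}+s^n\gamma_{(n)}|_{TS}+O_*(s^{n+\delta}).$$

Now consider (22). The remainder $\varrho$ contributes $O_*(s^{n-1+\delta})$ to the $sA$-component and $O_*(s^{n-2+\delta})$ to the others. The term $s^n\gamma_{(n)}$ contributes $O(s^{n-1})$. In the $sA$-component its leading contribution is

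$$\delta\hat\Gamma^t_{sA}=-\tfrac n2s^{n-1}\gamma_{(n)tA}.$$

Frame components of $K$ are $s$ times coordinate components of $sK$. This proves (19) in the chart $(s,x)$.

It remains to put $g^{\rm ev}$ in normal form. Writing $r=se^\varphi$, the condition $|d\log r|_{g^{\rm ev}}=1$ becomes

$$2\langle ds,d\varphi\rangle+s|d\varphi|^2=s^{-1}\big(1-|ds|^2\big),\qquad\varphi|_S=0,$$

with norms taken in $s^2g^{\rm ev}$. This problem is noncharacteristic and invariant under $s\mapsto-s$, so $\varphi$ is even (compare [17]). The gradient flow of $r$ then gives coordinates in which $r=s+O(s^3)$ is odd and $y=x+O(s^2)$ is even.

This change of coordinates preserves the parities above. It mixes normal and tangential frame vectors only at order $s$, so it also preserves the terms of order $n$ and the bounds on the remainders. Equations (18) and (19) follow. ∎

## Appendix B. Shear modes below the critical order

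**Lemma 2.** *Let $n$ be odd, $1\le k<n$ and $|\beta|<1$. Let $\Phi$ be a shear mode of degree $k$. Suppose that $(\delta\mathcal F_v)_{AB}$ vanishes on $t=\beta s$ at $v=e_0$, together with its derivative under boosts of $v$ in the $(s,t)$-plane. Then $\Phi=\phi f_k$ for a constant tensor $\phi$.*

*Proof.* Consider a geodesic in a plane $x=\text{const}$. The Killing fields $\partial_A$ are Jacobi fields along it. To first order in $\Phi$, their components in a parallel frame are $s^{-1}(1+\frac12\Phi)$. Since $(s^{-1})^{\cdot\cdot}=s^{-1}$, the Jacobi equation gives

$$\delta E_{AB}=-\tfrac12\big(\ddot\Phi-2s^{-1}\dot s\,\dot\Phi\big)_{AB}.$$

Let $z$ be the exponential of arc length. By (10), the geodesic through $(s,t)=(1,\beta)$ with velocity $e_0+2\varepsilon\partial_t$ is, modulo $O(\varepsilon^2)$,

$$s=z,\qquad t=\beta+\varepsilon(z^2-1).$$

Put $\pi(y):=y(y-2)\cdots(y-n+1)$. For each component $f$ of $\Phi$, the hypothesis says that

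$$L(\varepsilon):=\pi(z\partial_z)\,f\big(z,\beta+\varepsilon(z^2-1)\big)\Big|_{z=1}$$

satisfies $L(0)=L'(0)=0$.

The polynomial $f_k$ has parity $(-1)^k$ in $t$. Let $f^*$ be the homogeneous solution of the opposite parity. Normalize it by $f^*(s,0)=s^k$ for odd $k$, and by $\partial_tf^*(s,0)=s^{k-1}$ for even $k$. Write $f=cf_k+c^*f^*$. We must show that $c^*=0$.

Define

$$\psi:=s^{-n}\pi(s\partial_s)f=\partial_s\big(s^{-1}\partial_s\big)^{(n-1)/2}f ,$$

so that $L(0)=\psi(1,\beta)$. If $f$ solves $f_{ss}+\alpha s^{-1}f_s=f_{tt}$, then $s^{-1}f_s$ solves the same equation with $\alpha+2$ in place of $\alpha$. Starting from $\alpha=1-n$, we conclude that $\psi_{ss}=\psi_{tt}$.

The operator $\pi(s\partial_s)$ annihilates $f_k$, which is an even polynomial in $s$ of degree less than $n$. Homogeneity and parity therefore give

$$\psi=c^*C\big[(s+t)^{k-n}-(-1)^k(s-t)^{k-n}\big].$$

The constant $C$ is nonzero, by the normalization of $f^*$ and because $\pi$ has no odd roots. So $L(0)=0$ implies $c^*=0$, unless $k$ is even and $\beta=0$. In that remaining case $\partial_tf(z,0)=c^*z^{k-1}$, and

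$$L'(0)=c^*\big[\pi(k+1)-\pi(k-1)\big]=c^*(n+1)(k-1)(k-3)\cdots(k-n+2).$$

The factors after $n+1$ are odd integers, so again $c^*=0$. ∎
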